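\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Invariable generation]{Invariable generation of locally compact linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor, Lubotzky and Shalev proved that the linear groups having a finite invariable generating set are the finitely generated virtually solvable ones. We extend this classification from discrete groups to all locally compact groups that are linear over a local field of characteristic zero. Over a $p$-adic field such a set exists exactly when the group is compactly generated and its discrete quotients are virtually solvable. Over $\R$ and $\C$ there is one further condition, which we make explicit by listing all invariably generated almost simple Lie groups.
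\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a topological group $G$ {\em invariably generates} $G$ if no proper closed subgroup contains a conjugate of each element of $X$. We call $G$ {\em IG} if it has such a subset, and {\em FIG} if it has a finite one. For discrete groups these notions go back to Wiegold \cite{W} and Dixon \cite{Di}. The main theorem of Kantor, Lubotzky and Shalev \cite[Theorem 1.1]{KLS} states that {\em a discrete group which is linear over some field is FIG if and only if it is finitely generated and virtually solvable}.

Once the group is allowed to be non-discrete, virtual solvability is no longer the answer. It is shown in \cite{KLS} that $SL_n(\mathbb Z_p)$ is FIG, whereas $SL_n(\C)$ for $n\ge2$ and $SL_n(\R)$ for $n\ge3$ are not even IG. Goffer and Noskov \cite{GN}, whose work is the closest to ours, studied the topological notion and proved that $SL_2(\R)$ is IG. Further negative results for discrete groups are in \cite{Ge,GM}.

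Here we remove the discreteness hypothesis. A locally compact group is {\em linear over} a local field $k$ if it has a continuous injective homomorphism to some $GL_n(k)$. If $k$ is archimedean then such a group is a real Lie group. For a real Lie group $G$, let $\fr g$ be a simple ideal of the quotient of its Lie algebra by the radical. The image in $\Aut(\fr g)$ of the stabilizer of $\fr g$ in $G$ is called an {\em almost simple group induced by $G$}.

\begin{theorem}\label{main}
Let $G$ be a locally compact group, linear over a local field $k$ of characteristic $0$. Then $G$ is FIG if and only if the following hold.

(a) $G$ is compactly generated.

(b) Every discrete quotient of $G$ is virtually solvable.

(c) If $k$ is archimedean, every almost simple group induced by $G$ is listed in Theorem \ref{list}.
\end{theorem}

For discrete $G$ this is the characteristic $0$ case of the theorem of \cite{KLS}, which we use in the proof. Most of the work lies in the next result.

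\begin{theorem}\label{list}
Let $\fr g$ be a simple real Lie algebra, $S=\Aut(\fr g)^\circ$, and $S\le A\le\Aut(\fr g)$. Then $A$ is IG if and only if it is FIG, and this happens exactly in the following cases.

(i) $\fr g$ is one of
\begin{gather*}
\fr{su}(p,q)\ \ (1\le p\le q\le 2p),\qquad \fr{sp}(2n,\R),\\
\fr{so}(p,q)\ \ (2\le p\le q\le 2p+1,\ pq\text{ even},\ p+q\ge5),\\
G_{2(2)},\quad F_{4(4)},\quad E_{6(2)},\quad E_{7(7)},\quad E_{7(-5)},\quad E_{8(8)}.
\end{gather*}

(ii) $\fr g$ is $\fr{su}(p,2p+1)$ with $p\ge1$, $\fr{sp}(p,p)$ with $p\ge2$, or $\fr{so}^*(2n)$ with $n\ge5$; and $A\ne S$.

(iii) $\fr g$ is $\fr{sl}(n,\R)$ with $n\ge3$, $\fr{so}(p,q)$ with $pq$ odd and $3\le p\le q\le 2p+1$, or $E_{6(6)}$; and some element of $A$ is an outer automorphism of $\fr g\otimes\C$.

(iv) $\fr g$ is complex, and either $A$ contains the conjugation with respect to a compact form, or $\fr g=\fr{so}(8,\C)$, $A/S\cong\mathrm{Sym}(3)$ and $A$ contains an antilinear automorphism.
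\end{theorem}

For Lie groups it is enough that the group of components be linear, and any field is then allowed.

\begin{corollary}\label{lie}
Let $G$ be a real Lie group such that $G/G^\circ$ is linear over some field. Then $G$ is FIG if and only if $G/G^\circ$ is finitely generated and virtually solvable and every almost simple group induced by $G$ is listed in Theorem \ref{list}.

A connected Lie group is IG if and only if it is FIG, if and only if all simple quotients of its Lie algebra occur in Theorem \ref{list}(i).
\end{corollary}

For example, $SL_n(\Q_p)$, $Sp_{2n}(\R)$ and $SU(2,4)$ are FIG, while $SU(2,5)$ is not IG. The full isometry group of hyperbolic $3$-space is FIG, although its subgroup $PSL_2(\C)$ of index $2$ is not IG. Among discrete groups this failure to pass to finite index was found in \cite{GL,Mi}; by \cite{KLS} it cannot occur for a discrete linear FIG group.

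We do not treat non-discrete groups over local fields of positive characteristic.

Section 2 contains general lemmas, and Section 3 deals with semisimple $p$-adic groups. In Section 4 we deduce Theorem \ref{main} and Corollary \ref{lie} from Theorem \ref{list}, which is proved in Section 5. Section 6 lists some open problems.

\section{Preliminary results}

Clearly IG and FIG pass to quotients, and finite groups are FIG by Jordan's theorem. The first lemma adapts arguments from \cite[Section 2]{KLS}.

\begin{lemma}\label{ext}
(i) A direct product of finitely many FIG groups is FIG.

(ii) A group with an open normal FIG subgroup of finite index is FIG.

(iii) Let $N\lhd G$ be closed and nilpotent, and suppose that the normal closure of some finite set $X$ is dense in $N$. If $G/N$ is FIG then so is $G$.
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), call the subgroup $N$, and take coset representatives together with invariable generators of $N$. A closed subgroup $H$ meeting their classes satisfies $NH=G$. So it contains $N$-conjugates of the generators of $N$, and $H=G$.

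In (iii), take $X$ together with lifts of invariable generators of $G/N$, and let the closed subgroup $H$ meet their classes. Then $HN$ is dense. The closure of $(H\cap N)[N,N]$ is normalized by $H$ and $N$, hence by $G$. It therefore contains $X$ and equals $N$.

We deduce that $H\cap N=N$ by induction on the class $c$ of $N$. For $c>1$ let $Z$ be the closure of the $c$th term of the lower central series. By induction $(H\cap N)Z$ is dense in $N$. As $Z$ is central in $N$, commutators of length $c$ in $H\cap N$ generate a dense subgroup of $Z$. Thus $H$ contains $Z$ and $N$, and $H=G$.
\end{proof}

\begin{lemma}\label{factors}
Let $G$ be a real Lie group with $G^\circ$ semisimple and center-free.

(i) If $G$ is IG then so is every almost simple group induced by $G$.

(ii) If these groups and $G/G^\circ$ are all FIG then $G$ is FIG.
\end{lemma}

\begin{proof}
Let $S$ be a simple factor of $G^\circ$, and $A$ the group induced on it.

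(i) Suppose that a proper closed subgroup $L<A$ meets every class. Then $LS=A$, and $L\cap S$ is a nontrivial proper subgroup of $S$. Let $S_1,\dots,S_m$ be the conjugates of $S$, and let $\Omega_i$ be the set of $G$-conjugates of $L\cap S$ lying in $S_i$. Then $S_i$ is transitive on $\Omega_i$, and every element of $N_G(S_i)$ fixes a point of $\Omega_i$. So $G$ is transitive on $\prod\Omega_i$, with proper closed stabilizers. Every $g\in G$ has a fixed point: for each cycle of $g$ on the factors, of length $r$, take a fixed point of $g^r$ in one $\Omega_i$ together with its images under $g$. Hence $G$ is not IG.

(ii) Take lifts of invariable generators of $G/G^\circ$. For each $S$, add a nontrivial element of $S$ and lifts to $N_G(S)$ of invariable generators of $A$. If a closed subgroup $H$ meets all these classes then $G^\circ H=G$, so the conjugating elements can be taken in $G^\circ$. Thus $H\cap S$ is nontrivial and is normalized by a dense subgroup of $A$. Hence $S\le H$ for each $S$, and $H=G$.
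\end{proof}

\begin{lemma}\label{rich}
Let $\fr g$ be a semisimple Lie algebra over a field of characteristic $0$, and let $\fr p=\fr m\oplus\fr n$ be a Levi decomposition of a minimal parabolic subalgebra. If a reductive subalgebra $\fr l$ contains $\fr m$ and a conjugate of every nilpotent element, then $\fr l=\fr g$.
\end{lemma}

\begin{proof}
By Richardson's theorem \cite{Ri}, the elements of a nonempty Zariski open subset of $\fr n$ have centralizers of dimension $\dim\fr m$ in $\fr g$. Let $e\in\fr l$ be conjugate to one of them. Since $\fr l\cap\fr p$ is a minimal parabolic subalgebra of $\fr l$, we may assume that $e\in\fr l\cap\fr n$. Comparing dimensions gives $[\fr p,e]=\fr n$. Hence $\fr n=(\fr l\cap\fr n)+[\fr n,\fr n]$, so $\fr n\subseteq\fr l$. A reductive subalgebra containing $\fr p$ equals $\fr g$.
\end{proof}

We will also use the following remark. A torus over $\R$ or $\Q_p$ has only countably many proper algebraic subgroups. By Baire's theorem it therefore has rational points, arbitrarily close to $1$, that generate Zariski dense subgroups. We call these points {\em generic}.

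\section{$p$-adic groups}

Let $F$ be a finite extension of $\Q_p$, and let $\bb H$ be an isotropic, absolutely simple, adjoint $F$-group. Let $S=\bb H(F)^+$ be the subgroup generated by the unipotent elements. We use the following standard facts \cite{PR,Pr}.
\begin{itemize}
\item $S$ is simple, and is open of finite index in $\bb H(F)$. Its proper open subgroups are compact.
\item $\bb H$ has an anisotropic maximal $F$-torus.
\item Every anisotropic adjoint semisimple $F$-group is a product of groups $\Res_{F_i/F}PGL_1(D_i)$, with $D_i$ a central division algebra over $F_i$.
\end{itemize}

\begin{proposition}\label{padic}
The group $S$ is FIG.
\end{proposition}

\begin{proof}
Let $\bb T_0$ be an anisotropic maximal torus, $\bb A$ a maximal split torus and $\bb M$ the centralizer of $\bb A$. Write the adjoint group of $\bb M$ as $\prod\Res_{F_i/F}PGL_1(D_i)$. Maximal tori of $\bb M$ correspond to choices of a maximal subfield in each $D_i$. Let $\bb T_1$ be given by subfields unramified over the $F_i$, and $\bb T_2$ by totally ramified ones.

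We take five elements of $S$: a generic element of each $\Res_{F/\Q_p}\bb T_j$, close to $1$; an element generating an unbounded subgroup; and $\exp e$, with $e$ as in the proof of Lemma \ref{rich}. Let $H\le S$ be closed and meet their classes. Let $\fr l$ be the Lie algebra of its Zariski closure over $\Q_p$.

Since $\fr l$ contains the Lie algebra $\fr t$ of a maximal $F$-torus, $\fr l=\fr t+[\fr t,\fr l]$ is an $F$-subalgebra. It is the Lie algebra of a connected $F$-subgroup $\bb L$ containing conjugates of all three tori. This group is reductive, since otherwise the sum of the roots in its unipotent radical would be a nontrivial $F$-character of an anisotropic torus.

We may assume that $\bb T_1\le\bb L$. Let $\bb T_2'\le\bb L$ be a conjugate of $\bb T_2$. Maximal split tori of $\bb L$ are conjugate under $\bb L(F)$, so we may assume that the conjugating element normalizes $\bb A$, and hence $\bb M$. Then $\bb T_2'$ is again given by totally ramified subfields. Thus the Lie algebras of $\bb T_1$ and $\bb T_2'$ intersect in the center of $\fr m=\mathrm{Lie}(\bb M)$.

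The center of the reductive algebra $\fr l\cap\fr m$ lies in this intersection. Since $\fr m$ has type $A$, each of its proper reductive subalgebras of maximal rank has a larger center. Hence $\fr m\subseteq\fr l$, and the proof of Lemma \ref{rich} gives $\bb L=\bb H$.

Now $H$ is Zariski dense over $\Q_p$ and is not discrete. Its Lie algebra is therefore a nonzero ideal, so $H$ is open. As $H$ is unbounded, $H=S$.
\end{proof}

\begin{corollary}\label{open}
Let $Q$ be an open subgroup of $\bb G(\Q_p)$, where $\bb G$ is adjoint semisimple. Any topological group containing $Q$ as an open subgroup of finite index is FIG and compactly presented, and its discrete quotients are finite.
\end{corollary}

\begin{proof}
Consider a simple factor, with $S$ as above. If the projection of $Q$ to this factor is unbounded then it contains $S$. In that case $Q\cap S$ is open and normal in $S$, so $S\le Q$. Hence $Q$ has an open subgroup of finite index of the form $S_1\times\dots\times S_r\times U$, where $U$ is a $p$-adic analytic pro-$p$ group. Its normal core in the larger group has the same form.

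The group $U$ has open Frattini subgroup, so it is FIG \cite[Section 4]{KLS}. Now apply Proposition \ref{padic} and Lemma \ref{ext}. Each $S_i$ acts properly and cocompactly on its building, so it is compactly presented \cite[Chapter 8]{CH}. The last assertion follows from the simplicity of the $S_i$.
\end{proof}

\section{Locally compact linear groups}

In this section we assume Theorem \ref{list}.

\begin{proof}[Proof of Theorem \ref{main}]
By restriction of scalars we may take $k=\R$ or $\Q_p$. Then $G$ is a Lie group over $k$. Let $\bb G$ be the identity component of its Zariski closure, and put $G_0=G\cap\bb G$. Let $N$ be the intersection of $G$ with the unipotent radical of $\bb G$. Let $R$ be the kernel of the map from $G_0$ to the adjoint semisimple quotient $\overline{\bb G}$. Then $N\le R$ are closed normal subgroups of $G$, the group $N$ is nilpotent, and $R/N$ is central in $G_0/N$.

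By Zariski density, the Lie algebra of $G$ maps onto an ideal of the Lie algebra of $\overline{\bb G}$. Write $\overline{\bb G}=\bb G_1\times\bb G_2$, where $\bb G_1$ corresponds to this ideal. The kernel $K$ of $G_0\to\bb G_2(k)$ is open and normal in $G$. The discrete group $G/K$ is virtually linear, hence linear.

If $G$ is FIG then $G/K$ is virtually solvable by \cite[Theorem 1.1]{KLS}. The same holds if $G$ satisfies (b). So in both directions of the proof we have $\bb G_2=1$, and $G_0/R$ is isomorphic to an open subgroup of $\overline{\bb G}(k)$. When $k=\R$, this means that $G/R$ has finitely many components, that its identity component is semisimple and center-free, and that it induces the same almost simple groups as $G$.

Suppose that $G$ is FIG. It has a dense finitely generated subgroup, which gives (a). The group $R$ is solvable, and the discrete quotients of $G/R$ are finite (by Corollary \ref{open} if $k=\Q_p$). This gives (b). Condition (c) follows from Lemma \ref{factors}(i).

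Conversely, assume (a)--(c). Then $G/R$ is FIG, by Corollary \ref{open} or Lemma \ref{factors}(ii). We use two facts from \cite[Chapter 8]{CH}. First, if a compactly generated group has a compactly presented quotient, then the kernel is the normal closure of a compact set. Second, the class of compactly presented groups is closed under extensions, and contains the connected Lie groups and the compactly generated abelian groups.

Thus $G/R$ is compactly presented, and $R$ is the normal closure of a compact set. As $G$ acts on $R/N$ through a finite group, $R/N$ is compactly generated. Therefore $G/N$ is compactly presented, and $N$ is also the normal closure of a compact set. In a Lie group over $k$, every compact set lies in the closure of a finitely generated subgroup. So Lemma \ref{ext}(iii) applies, first to $R/N\lhd G/N$ and then to $N\lhd G$. Hence $G$ is FIG.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
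Let $R$ be the largest solvable normal subgroup of $G^\circ$. It has a finite series of closed normal subgroups of $G$ whose factors are connected abelian Lie groups or finitely generated abelian groups. By Lemma \ref{ext}(iii), $G$ is FIG if and only if $G/R$ is. Both assertions now follow from Lemma \ref{factors}, Theorem \ref{list} and \cite[Theorem 1.1]{KLS}.
\end{proof}

\section{Almost simple Lie groups}

We now prove Theorem \ref{list}, and keep its notation. We refer to \cite{Kn} for real forms and their Cartan subalgebras, to \cite{Gu} for the groups $\Aut(\fr g)/S$, and to \cite{CM} for nilpotent orbits. A form of signature $(p,q)$ has $q$ negative squares, and we take $p\le q$ in $\fr{su}(p,q)$ and $\fr{so}(p,q)$.

Call a proper subalgebra $\fr l$ of $\fr g$ {\em covering} if it contains a Cartan subalgebra and $N_A(\fr l)$ meets every conjugacy class of $A$.

\begin{lemma}\label{cover}
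If there is no covering subalgebra then $A$ is FIG. Otherwise there is one that is parabolic or reductive. Every covering subalgebra contains a conjugate of each Cartan subalgebra and of each nilpotent element.
\end{lemma}

\begin{proof}
There are finitely many classes of proper subalgebras $\fr l$ containing a Cartan subalgebra. If none is covering, choose for each class an element of $A$ with no conjugate in $N_A(\fr l)$. Add coset representatives for $A/S$, a generic element of a maximal torus, and an element generating a non-discrete subgroup. If a closed subgroup $H$ meets all these classes, then its Zariski closure has Lie algebra $\fr g$. The Lie algebra of $H$ is then a nonzero ideal, so $H\ge S$ and $H=A$.

Suppose that $\fr l$ is covering. If it is not reductive, then $N_A(\fr l)$ normalizes a proper parabolic subalgebra \cite{BT}, which is also covering. The algebraic group $N_A(\fr l)$ has Lie algebra $\fr l$. The last assertion follows by considering generic elements of tori and unipotent elements.
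\end{proof}

\begin{proposition}
The groups listed in Theorem \ref{list} are FIG.
\end{proposition}

\begin{proof}
Suppose that $\fr l$ is a covering subalgebra.

\smallskip
{\em Parabolic subalgebras.} A Cartan involution normalizes no proper parabolic subalgebra. It lies in $S$ in cases (i) and (ii), since $\fr g$ then has a compact Cartan subalgebra. There are only three situations in the list in which $A$ contains no Cartan involution.

In the first, $\fr g=\fr{sl}(2m,\R)$, and $A$ contains the map $x\mapsto-x^*$ defined by a symmetric form of signature $(1,2m-1)$. A proper parabolic subalgebra normalized by this map is given by an isotropic line and its orthogonal hyperplane. But $SL_{2m}(\R)$ has elements with no invariant line.

In the second, $\fr g=\fr{so}(p,p)$ with $p$ odd, and $A$ contains a similitude with multiplier $-1$ and square $-1$. It has no invariant line. Take an element of $S$ that acts trivially on a hyperbolic plane, and by rotations through distinct angles in $(0,\pi)$ on $p-1$ definite planes. Its nonzero invariant totally isotropic subspaces are lines. So these two elements do not normalize conjugate proper parabolic subalgebras.

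In the third, $\fr g=\fr{so}(8,\C)$ and $A/S\cong\mathrm{Sym}(3)$. Here $A$ contains the conjugation $\sigma$ with respect to $\fr{so}(3,5)$. Take $t$ in a maximally compact Cartan subgroup of $SO(3,5)$, with $t^2$ regular. A proper parabolic subalgebra normalized by $\sigma t$ is defined by a nonzero vector in the one-dimensional split part of this Cartan subgroup. It is therefore the stabilizer of an isotropic line. Its class is not stable under triality, whereas $N_A(\fr l)S=A$.

So we may assume that $\fr l$ is reductive. If $\fr g$ is quasi-split, this contradicts Lemma \ref{rich}, since $\fr m$ is then a Cartan subalgebra. Three cases remain.

\smallskip
{\em The algebras $\fr{su}(p,q)$ and $\fr{so}(p,q)$, not quasi-split, with $q\le2p+1$.} Let $V$ be the natural module. Over $\C$ it is reducible and multiplicity-free under $\fr l$. Some nilpotent element of $\fr l$ has a Jordan block of size $2p+1>\frac12\dim V$. Hence there is a unique irreducible summand $V_1$ of dimension greater than $\frac12\dim V$. It is real in the orthogonal case. It is nondegenerate, and the Jordan block shows that its Witt index is $p$.

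Thus $V_1^\perp$ is negative definite of dimension $m\ge1$, and every element of $A$ preserves a negative definite subspace of dimension $m$. A unipotent element acts trivially on such a subspace.

If $q\le2p$, take a unipotent element with $q-p$ Jordan blocks, of signatures $(a_i,a_i+1)$, where $a_i\ge1$ and $\sum a_i=p$. Its fixed space is totally isotropic, a contradiction.

If $q=2p+1$, a unipotent element with $p$ blocks of signature $(1,2)$ and one of signature $(0,1)$ shows that $m=1$. Define $r=r_1\oplus r_2\in SO(p,q)^\circ$ as follows. For even $p$ let $r_1$ be a unipotent block of signature $(p,p+1)$. For odd $p$ let $r_1$ have eigenvalues $2^{\pm1}$ on a space of signature $(p,p)$. On the orthogonal complement, which is negative definite of even dimension, take $r_2^2=-1$. Then $r$ preserves no negative line, which settles the orthogonal case.

In the unitary case $A$ contains the product of $r$ with complex conjugation. A negative complex line preserved by this product is an eigenline of $r^2$, so it lies in the second summand. There the product is antilinear with square $-1$, and preserves no line.

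\smallskip
{\em The algebras $\fr{sp}(p,p)$ and $\fr{so}^*(2n)$ in (ii).} Let $V=\HH^n$ be the natural module, where $n=2p$ in the first case. Then $A$ consists of the projective similitudes of $V$. Write $P_m$ for the $m$-dimensional irreducible real module of $SL_2(\R)$, and $b_m$ for its invariant bilinear form.

As a complex space, $V$ is reducible and multiplicity-free under $\fr l$. Identifying $V$ with $P_n\otimes\HH$ gives a nilpotent element with two complex Jordan blocks of size $n$. So $V=V_1\oplus V_2$, where each $V_i$ is irreducible and carries one block. In particular $V_i$ is not a quaternionic subspace, so right multiplication by $j$ interchanges $V_1$ and $V_2$. It also negates the weights of a compact Cartan subalgebra of $\fr l$. Hence the map $J$ equal to $i$ on $V_1$ and $-i$ on $V_2$ is an $\HH$-linear isometry with $J^2=-1$. Every similitude therefore commutes or anticommutes with some such isometry $J$.

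We construct a similitude $g$ that does neither. Give $P_m\otimes\HH$ the form $b_m\otimes\bar xiy$. Let $g$ act on it as a unipotent Jordan block tensored with left multiplication by $j$; this has multiplier $-1$. Use one such summand with $m=2$ for $\fr{sp}(p,p)$. For $\fr{so}^*(2n)$, use one with $m=1$ if $n$ is odd, and two, with $m=1$ and $m=3$, if $n$ is even. The orthogonal complement of these summands is a sum of two nonzero totally isotropic subspaces. Let $g$ act on them by $2$ and $-1/2$.

Since $g$ and $-g$ have different eigenvalues, $g$ anticommutes with no $J$. Suppose that it commutes with $J$. Then $J$ acts on the top quotient $\HH$ of the largest block $P_m\otimes\HH$. There it preserves the induced form $\bar xiy$ and commutes with $j$. So it is multiplication by a quaternion commuting with $i$ and $j$, contrary to $J^2=-1$.

\smallskip
{\em The algebra $E_{7(-5)}$.} The black nodes of its Satake diagram are $2,5,7$, in Bourbaki's numbering. The nilpotent orbits $E_6$ and $A_6$ have label $2$ at the nodes $1,3,4,6$ and $4,6$ respectively, and label $0$ elsewhere. They are thus Richardson orbits of real parabolic subalgebras, and so both meet $\fr l$.

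The algebra $\fr l\otimes\C$ lies in a subalgebra of type $A_7$, $D_6A_1$, $A_5A_2$ or $E_6T_1$. In the first three, every $\fr{sl}_2$ has Dynkin index at most that of a principal one, namely $84$, $111$ and $39$. The orbit $E_6$ has index $156$, so it meets none of them. The last is a Levi subalgebra, and by the Bala--Carter classification it does not meet the orbit $A_6$.
\end{proof}

It remains to show that no other $A$ is IG. For this we find a single class of proper nonzero subalgebras, or of subspaces of the natural module, such that each $g\in A$ preserves a member of the class. We write $g=tu$ and $t=sa$ for the Jordan decomposition, with $s$ elliptic, $a$ hyperbolic and $u$ unipotent. By the Jacobson--Morozov theorem, $u$ lies in a homomorphic image of $SL_2(\R)$ that commutes with $s$ and $a$.

\begin{lemma}\label{par}
The group $A$ is not IG in each of the following cases.

(i) $\fr g$ is compact.

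(ii) $\fr g$ is absolutely simple with no compact Cartan subalgebra, and $A$ consists of inner automorphisms of $\fr g\otimes\C$.

(iii) $\fr g$ is complex and $A$ is not as in Theorem \ref{list}(iv).
\end{lemma}

\begin{proof}
Every automorphism of a compact algebra preserves a Cartan subalgebra. Every linear automorphism of a complex algebra preserves a Borel subalgebra, as in \cite[Proposition 2.4]{KLS}. This proves (i). In (iii) it leaves the case that $A/S$ has order $2$ and is generated by an antilinear automorphism.

Let $W$ be a Weyl group and $\delta\ne1$ a diagram involution, and fix $x\ne0$ with $\delta x=-x$. We claim that every involution $\varphi\in W\delta$ negates a $W$-conjugate of $x$. If $\varphi$ negates a root, multiplying by the corresponding reflection shrinks its $(-1)$-eigenspace. If it negates no root then it fixes a regular vector, so it is $W$-conjugate to $\delta$. The claim follows by induction.

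In (ii), let $g$ be regular semisimple. Apply the claim to the action of a Cartan involution on the Cartan subalgebra fixed by $g$. We see that $g$ fixes a hyperbolic element of $\fr g$ in the complex class of $x$.

In (iii), let $g$ be antilinear with $g^2$ regular semisimple. Then $g$ acts as an involution on the real span of the coroots in the Cartan subalgebra fixed by $g^2$. Its negative does not lie in $W$, since $A$ contains no compact conjugation. So again $g$ fixes a conjugate of $x$. Elements of $S$ preserve parabolic subalgebras of every type.

In both cases a dense set of elements of $A$ has fixed points on the compact space of parabolic subalgebras of the type defined by $x$. Hence all elements do.
\end{proof}

\begin{lemma}\label{orth}
The group $A$ is not IG if $\fr g=\fr{su}(p,q)$ or $\fr{so}(p,q)$ with $p\ge1$ and $q\ge2p+2$, or if $\fr g=\fr{su}(p,2p+1)$ and $A=S$.
\end{lemma}

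\begin{proof}
Represent $g$ by an isometry of the natural module, possibly antilinear. Let $V_0$ be the nondegenerate subspace fixed by $a$ and $SL_2(\R)$. Its orthogonal complement consists of pairs of isotropic eigenspaces of $a$, and of nontrivial $SL_2(\R)$-modules. So the Witt index of $V_0^\perp$ is at least a third of its dimension. It follows that $V_0$ has at least $q-2p$ negative squares.

On $V_0$ we have $g=s$, so $g$ preserves a maximal negative definite subspace of $V_0$. This subspace is a sum of invariant lines and planes, and a sum of invariant lines if $g$ is complex linear. Thus $g$ preserves a negative plane in the first case and a negative line in the second. By Witt's theorem these form single classes.
\end{proof}

\begin{lemma}\label{quat}
The group $A$ is not IG if $\fr g=\fr{sl}(n,\HH)$, or if $\fr g=\fr{sp}(p,q)$ or $\fr{so}^*(2n)$ and $A=S$.
\end{lemma}

\begin{proof}
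We show that $g$ fixes some $J\in\fr g$ with $J^2=-1$ on the natural module $V$. If $t$ is inner, represent it by a semisimple operator $\tau$, and let $\phi$ be the defining form, if there is one. If $t$ is an outer automorphism of $\fr{sl}(n,\HH)$, it is the map $x\mapsto-x^*$ for a nondegenerate sesquilinear form $\phi$. In that case define $\tau$ by $\overline{\phi(y,x)}=\phi(x,\tau y)$; it represents $t^{\pm2}$ and so is semisimple. In all cases $\tau$ and $SL_2(\R)$ commute and preserve $\phi$.

An irreducible submodule for $\tau$ and $SL_2(\R)$ has the form $P_m\otimes\HH$, where $\tau$ is left multiplication by a quaternion $\lambda$. If there is no form, let $J$ act on each summand as left multiplication by a square root of $-1$ commuting with $\lambda$.

If there is a form, $V$ is an orthogonal sum of nondegenerate irreducible submodules and of pairs of dual isotropic irreducible submodules. On a pair, define $J$ as before on one member, and extend it by duality. On a nondegenerate summand we have $\phi=b_m\otimes\bar xcy$ with $\bar\lambda c\lambda=c$. Then $\lambda$ and $c$ commute, and we use a square root of $-1$ commuting with both. The resulting $J$ is an isometry and is fixed by $g$.

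In $\fr{sl}(n,\HH)$ and $\fr{sp}(p,q)$ all such $J$ are conjugate. In $\fr{so}^*(2n)$ the class of $J$ is determined by the signature $(n_1,n_2)$ of the hermitian form $\phi(Jx,y)$. Each of our summands, of dimension $d$ say, has a $J$-invariant totally isotropic subspace of dimension $\lfloor d/2\rfloor$. It thus contributes $0$ or $\pm1$ to $n_2-n_1$. Changing the sign of $J$ on suitable summands, we obtain $(n_1,n_2)=(\lfloor n/2\rfloor,\lceil n/2\rceil)$.
\end{proof}

For the remaining exceptional algebras we use subalgebras $\fr{su}(2)$ of Dynkin index $1$, that is, those attached to long roots.

\begin{lemma}\label{small}
The group $A$ is not IG if $\fr g$ is $F_{4(-20)}$, $E_{6(-26)}$ or $E_{6(-14)}$.
\end{lemma}

\begin{proof}
A maximal compact subalgebra of $\fr g$ has just one simple ideal, namely $\fr{so}(9)$, $\fr f_4$ or $\fr{so}(10)$. So all subalgebras $\fr{su}(2)$ of index $1$ are conjugate. We show that $g$ normalizes one of them.

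Let $(h,e,f)$ be the triple given by $SL_2(\R)$, and let $\fr c$ be the centralizer of this triple and $a$. The element $s$ normalizes a maximal compact subalgebra of $\fr c$. It suffices to show that this subalgebra has a unique largest simple ideal, and that this ideal has index $1$. Indeed, $s$ then preserves a Cartan subalgebra and a chamber of the ideal, and hence the $\fr{su}(2)$ of its highest root.

Put $h$ and $\log a$ in a maximal split abelian subalgebra, and let $\fr z$ be their centralizer. Let $U$ be the subspace of $\fr g$ on which $h$ acts by $2$ and $a$ acts trivially. Then $[\fr z,e]=U$, and $\fr c$ is the stabilizer of $e$ in $\fr z$. If $\fr z=\fr g$ then $\fr c=\fr g$ and we are done.

Suppose that $\fr z$ is a minimal Levi subalgebra. Then $U$ is a sum of restricted root spaces. The roots involved are linearly independent, since otherwise a monomial in the norms of the components would be a nonconstant invariant. The possibilities are as follows.
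\[
\begin{array}{c|c|c|c}
\fr g&[\fr z,\fr z]&\text{root spaces}&[\fr c,\fr c]\\ \hline
F_{4(-20)}&\fr{so}(7)&\R^7,\ \R^8&\fr{so}(7),\ \fr{so}(6),\ \fr g_2\\
E_{6(-26)}&\fr{so}(8)&\text{the three modules }\R^8&\fr{so}(8),\ \fr{so}(7),\ \fr g_2\\
E_{6(-14)}&\fr{su}(4)&\R,\ \R^6,\ \C^4&\fr{su}(4),\ \fr{sp}(2),\ \fr{su}(3),\ \fr{su}(2)
\end{array}
\]
In the last row, two roots of equal length cannot both occur in $U$: their difference is proportional to a root, which would vanish on $h$ and $\log a$.

Finally, suppose that $\fr z$ is neither minimal nor equal to $\fr g$. If $a\ne1$ then $U=0$ and $\fr c=\fr z$, with derived algebra $\fr{so}(1,9)$, $\fr{su}(1,5)$ or $\fr{so}(1,7)$. If $a=1$ then $\fr g=E_{6(-14)}$, since in the restricted system $A_2$ a nonzero singular vector is not conjugate to its negative. There are two possibilities.
\begin{itemize}
\item $[\fr z,\fr z]=\fr{su}(1,5)$, and $U$ is trivial or a real form of $\bigwedge^3\C^6$. Then $[\fr c,\fr c]$ is $\fr{su}(1,5)$ or $\fr{su}(1,2)\oplus\fr{su}(3)$.
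\item $[\fr z,\fr z]=\fr{so}(1,7)$, and $U$ is the vector module or a real form of the sum of the two half-spin modules. Then $[\fr c,\fr c]$ is $\fr{so}(7)$, $\fr{so}(1,6)$ or the compact $\fr g_2$.
\end{itemize}
All these algebras have the required property.
\end{proof}

The last lemma uses the reduction to distinguished unipotent elements due to Bala and Carter, in the form given by Sommers \cite{So}.

\begin{lemma}\label{large}
The group $A$ is not IG if $\fr g$ is $E_{7(-25)}$ or $E_{8(-24)}$.
\end{lemma}

\begin{proof}
The anisotropic kernel of $\fr g$ is $\fr{so}(8)$, and its root subalgebras $\fr{su}(2)$ are all conjugate. We show that $g$ normalizes a conjugate of one of them.

Here $g=tu$ is a real point of the connected adjoint group. Let $\bb Z$ be the connected centralizer of $t$. Let $\bb D$ be a maximal $\R$-torus of the centralizer of $SL_2(\R)$ in $\bb Z$, and let $\bb M$ be the centralizer of $\bb D$ in $\bb Z$. Then $\bb M$ is reductive of maximal rank, $t$ is central in it, and $u$ is distinguished in it.

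\smallskip
{\bf Claim.} $\bb M$ is quasi-split.

Its simple factors have type $A$, $D$ or $E$, and real rank at most $4$. Complex factors are quasi-split. In type $A$ a distinguished element is regular, so it lies in a real Borel subgroup.

In type $D$ its Jordan blocks have distinct odd sizes. This excludes $\fr{so}^*(2n)$, and four or more blocks would force real rank at least $6$. So there are two blocks, and the factor is $\fr{so}(p,q)$ with $q-p\le2$.

In type $E$ the black nodes of the Satake diagram have label $0$ in the weighted diagram of $u$. For a form that is not quasi-split, these include the nodes $3,4,5$, or the node $7$ of $E_7$. No distinguished diagram has such zeros \cite[Chapter 8]{CM}. This proves the claim.

\smallskip
Choose a maximal $\R$-torus $\bb T$ in a real Borel subgroup of $\bb M$. The root system $\Psi$ of $\bb M$ consists of the roots that are trivial on $t$ and $\bb D$. Complex conjugation $\sigma$ permutes its base $\Pi$. In particular, no root of $\Psi$ is imaginary.

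Up to conjugacy, $\bb T$ arises from a maximally split torus by Cayley transforms. This gives the following description, in which $\ell\in\{3,4\}$ is the real rank. There are orthogonal roots $\beta_1,\dots,\beta_\ell$ and a set $I$ of indices such that $\sigma=-\prod_{i\in I}s_{\beta_i}$. The roots orthogonal to all the $\beta_i$ form the system $\Delta=\{\pm e_a\pm e_b\}$, of type $D_4$, of a conjugate of the anisotropic kernel. Every other root either lies in the span of the $\beta_i$ or has the form
\[
\tfrac12(\pm\beta_i\pm\beta_j)+\omega,
\]
where $\omega$ is a weight of one of the three $8$-dimensional modules of $D_4$. These modules correspond to the three pairs $\{i,j\}$ if $\ell=3$, and to the three partitions into two pairs if $\ell=4$.

It suffices to find $\gamma\in\Delta$ orthogonal to $\Pi$, since its $\fr{su}(2)$ is then centralized by $u$ and normalized by $t$. Roots fixed by $\sigma$ are orthogonal to $\Delta$. Let $\alpha_1,\dots,\alpha_m$ represent the other $\sigma$-orbits in $\Pi$, and let $\omega_1,\dots,\omega_m$ be their projections to the span of $\Delta$. The vectors $\alpha_a+\sigma\alpha_a$ are linearly independent, so $m\le|I|$. We need $\gamma$ orthogonal to all the $\omega_a$.

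Suppose that $m=4$. Then $|I|=4$, the system $\Psi$ has rank $8$, and $\alpha\perp\sigma\alpha$ for all $\alpha\in\Pi$. So $\sigma$ preserves no component of $\Pi$. As $\Psi$ is obtained by deleting a node from the extended diagram of $E_8$, it has type $A_4A_4$. Choose the $\alpha_a$ in one component. Then $2(\omega_a,\omega_b)=(\alpha_a,\alpha_b)$. But the $24$ weights $\omega$ form a rescaled system of type $D_4$, which contains no $A_4$. Hence $m\le3$.

If two of the $\omega_a$ belong to different modules, the roots of $\Delta$ orthogonal to both form a system $A_2$. A third weight takes only the values $0,\pm1$ on this system, so it vanishes on one of its roots. If all the $\omega_a$ belong to one module, we may assume that they are among the $\pm e_b$. Then $\gamma$ exists unless, after renumbering, $m=3$ and $\omega_a=e_a$ for $a=1,2,3$.

We exclude this last case. Linear independence forces $\ell=4$. It also lets us assume that $\{1,2,3\}\subseteq I$, and that $\alpha_1-e_1$ and $\alpha_2-e_2$ are independent vectors of the form $\frac12(\pm\beta_1\pm\beta_2)$. For $a=1,2$ the character $2e_a=\alpha_a-\sigma\alpha_a$ is trivial on $t$ and $\bb D$. So the imaginary root $e_1-e_2$ is trivial on the connected group $\bb D$, and takes a value $\pm1$ at $t$. As it is not in $\Psi$, we get $(e_1-e_2)(t)=-1$.

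If $|I|=4$, the same holds for $e_2-e_3$ and $e_3-e_1$. This is impossible, as the three roots have sum $0$. If $I=\{1,2,3\}$, then $\alpha_1-\alpha_2=\pm\beta_i+e_1-e_2$ for some $i\le2$, so $\beta_i(t)=-1$. But a root $\mu=\frac12(\beta_i+\beta_4)+\omega$ satisfies $\mu+\sigma\mu=\beta_i$. Since $t$ is real, $\beta_i(t)=|\mu(t)|^2>0$, a contradiction.
\end{proof}

The algebra $\fr{sp}(p,q)$ has no outer automorphisms when $p\ne q$. Also $\fr{sp}(1,1)\cong\fr{so}(1,4)$, $\fr{so}^*(6)\cong\fr{su}(1,3)$ and $\fr{so}^*(8)\cong\fr{so}(2,6)$. By the classification of simple real Lie algebras, Lemmas \ref{par}--\ref{large} therefore cover every $A$ not listed in Theorem \ref{list}. This completes its proof. \qed

\section{Open problems}

1. Let $G$ be a locally compact group, linear over a local field of positive characteristic. Suppose that $G$ is topologically finitely generated and that its discrete quotients are virtually solvable. Is $G$ FIG?

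\medskip
2. Is the same true for locally compact groups that are linear over the ring of finite adeles of $\Q$?

\medskip
3. What is the least number of invariable generators of each group in Theorem \ref{list}?

\end{document}
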